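\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}_2}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diverge}{div}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\dist}{dist}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lem]{Remark}

\title{Ginzburg-Landau dynamics with arbitrary pinning and thermal noise: absence of a critical current and universal bounds on flux creep}
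\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the gauged complex Ginzburg-Landau flow with pinning, an applied current $I$ and thermal noise of temperature $T$, in its standard lattice form. We bound the stationary electric field $E$ from below, uniformly in the pinning landscape, the applied magnetic field and the size of the sample. In two dimensions the sample is ohmic at every positive temperature: $E$ is comparable to $I$. Uniformly in the penetration depth, $E$ is at least a power of $I$, with an exponent close to $1+2\pi/T$. In three dimensions $E\ge \exp(-C/(TI))$, so that the glass exponent of any pinning landscape is at most one, as predicted by Fisher, Fisher and Huse. We also show that persistent currents decay at least like $t^{-1/2}$ in two dimensions and like $1/\log t$ in three. The proof rests on an inequality between the driving force and the entropy production, which requires no knowledge of the stationary state or of the position of the vortices.
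\end{abstract}

\noindent
{\bf keywords:} Ginzburg-Landau, vortices, pinning, critical current, flux creep, vortex glass, entropy production

\section{Introduction}

\subsection{The model}

This paper asks how well impurities can protect a supercurrent from dissipation. We work on the discrete torus $\Lambda=(\ZZ/L\ZZ)^d$, with $d\in\{2,3\}$ and $L\ge4$, and study the system
\begin{equation}\label{tdgl}
\begin{cases}
(\alpha+i\beta)\,\partial_t u=\Delta_A u+\xi^{-2}(b-\abs{u}^2)u+\sqrt{2\alpha T}\,\dot W^u,\\[1mm]
\sigma\,\partial_t A=j-\lambda^2\curl^*(\curl A-h_{ex})-I\one+\sqrt{2\sigma T}\,\dot W^A .
\end{cases}
\end{equation}
These are the Gorkov-Eliashberg equations \cite{ge} in the temporal gauge, with a Schr\"odinger term, an applied current and thermal noise. Systems of this form are used to simulate and optimize pinning in practice \cite{solver,evolution}.

The order parameter $u$ is a complex function on the sites. The vector potential $A$ is a $1$-form, that is, a real function on the positively oriented edges $e=(z,z')$. Its circulation around the plaquettes is $\curl A$. We write $\ip{\cdot}{\cdot}$ and $\norm{\cdot}_s$ for the scalar product and the norms of the counting measure, with $\norm{\cdot}=\norm{\cdot}_2$. The adjoint of $\curl$ is $\curl^*$, and $(\cdot,\cdot)$ is the real scalar product of $\mathbb{C}$. The energy is
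\begin{equation}\label{F}
F(u,A)=\frac12\sum_e a_e\abs{e^{-iA_e}u_{z'}-u_z}^2+\frac1{4\xi^2}\sum_z(b_z-\abs{u_z}^2)^2+\frac{\lambda^2}2\norm{\curl A-h_{ex}}^2 .
\end{equation}
The gradient in $u$ of the first sum is $-\Delta_Au$. Its gradient in $A$ is $-j$, where $j_e=a_e(iu_z,e^{-iA_e}u_{z'})$ is the supercurrent. All real components of $W^u$ and $W^A$ are independent standard Brownian motions. The parameters are $\alpha>0$, $\beta\in\mathbb{R}$, the normal conductivity $\sigma>0$, the coherence length $\xi>0$, the penetration depth $\lambda\ge1$ and the temperature $T\in(0,T_0]$, where $T_0$ is arbitrary.

The pinning landscape is the pair $(a,b)$. We assume only that
\begin{equation}\label{pinning}
0\le a_e\le1,\qquad b_z\le1 .
\end{equation}
This includes random and periodic impurities, normal inclusions, holes, columnar defects, grain boundaries and layers. The applied field $h_{ex}$ is any real function on the plaquettes. The data $(a,b,h_{ex})$ may be tailored to all the other parameters, including $I$ and $T$.

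The $1$-form $\one$ equals $1$ on the edges in the second coordinate direction and $0$ on the others. Thus $I\ge0$ is the density of a current driven through the sample in that direction. The response is the mean electric field
\begin{equation}\label{Edef}
E=-\lim_{t\to\infty}\frac{\ip{A(t)-A(0)}{\one}}{t\abs{\Lambda}} .
\end{equation}
This limit exists almost surely, is not random, and does not depend on the initial data (Lemma \ref{ergodic}). The ratio $\sigma E/I$ is the resistivity relative to that of the normal metal.

\subsection{Previous work}

At zero temperature, the motion of finitely many vortices under an applied current was derived by Tice \cite{tice}. Serfaty and Tice \cite{st} added pinning and the mixed flow. They identified the order of the critical current, below which the pinning force holds the vortices at rest. Duerinckx and Serfaty \cite{ds} obtained the mean-field limits. These results concern well-prepared data on bounded time intervals, as $\lambda/\xi\to\infty$.

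At positive temperature pinned vortices creep, and it becomes a delicate question whether a dirty superconductor is superconducting at all \cite{hff}. We refer to \cite{blatter,hrd} for reviews. The main predictions are the following.
\begin{itemize}
\item Anderson and Kim \cite{ak} explained the logarithmic decay of persistent currents by thermal activation.
\item In three dimensions the theories of collective creep and of the vortex glass \cite{fglv,ffh} give $E\approx\exp(-cI^{-\mu})$. Fisher, Fisher and Huse \cite{ffh} argued that $\mu\le1$. The value $1$ corresponds to the nucleation of vortex loops described by Langer and Fisher \cite{lf}.
\item In two dimensions no vortex glass is expected at positive temperature \cite{fgl,ffh,fty}.
\item For a clean film without screening, the unbinding of vortex pairs should give a power law. If $\mathcal{K}$ is the superfluid stiffness divided by the temperature, the exponent is $1+\pi\mathcal{K}$ according to \cite{hn,ahns}, and $2\pi\mathcal{K}-1$ according to \cite{mwjo}.
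\item Experiments suggest a universal lower limit on the rate of creep \cite{eley}.
\end{itemize}

The theoretical arguments single out a relevant excitation of a state near equilibrium and apply the Arrhenius law to it. For $I>0$, however, the stationary state of \eqref{tdgl} is not a Gibbs measure, and nothing explicit is known about it. Even its equilibrium counterpart is out of reach for a general landscape. We know of no earlier rigorous lower bound on $E$ that is uniform in the volume and the disorder.

Several of our tools have precedents. Testing a measure against a deformation of small energy is the idea behind the Mermin-Wagner theorem as proved in \cite{ms,pfister}. Controlling an unknown measure by its entropy production goes back to \cite{hs,gpv}. Lemma \ref{moving} is a relative of the moving particle lemma for lattice gases, for which see \cite{quastel} in the disordered case.

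\subsection{Main results and interpretation}

Unless stated otherwise, constants $c,C>0$ depend only on $\xi$, $T_0$, $\abs{\beta}/\alpha$ and their subscripts. In particular they are independent of $a$, $b$, $h_{ex}$, $L$, $\lambda$, $I$ and $T$. We set
\[
\rho=1+2\xi^2T .
\]

\begin{thm}\label{main}
Let $0<I\le1$ and $\ell=\min\{\lambda,L,1/I\}$. For every pinning landscape \eqref{pinning} and every applied field we have $\sigma E\le I$, and the following lower bounds hold.
\begin{enumerate}
\item If $d=2$, then for every $\delta>0$
\begin{equation}\label{main2}
\frac{\sigma E}{I}\ge\exp\left(-\frac{(2\pi\rho+\delta)\log\ell+C_\delta}{T}\right).
\end{equation}
\item If $d=3$, then
\begin{equation}\label{main3}
\frac{\sigma E}{I}\ge\exp\left(-\frac{C\log(1+\ell)}{T}\,\min\left\{L,\frac{\log(1+\ell)}{I}\right\}\right).
\end{equation}
\end{enumerate}
\end{thm}

\begin{remark}
$\text{}$
\begin{enumerate}
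\item The bounds survive the limit $L\to\infty$. Hence the critical current of an infinite sample vanishes at every positive temperature, however the impurities are arranged.
\item Since $\ell\le\lambda$, a two-dimensional sample satisfies $c(\lambda,T)\,I\le\sigma E\le I$ for all $I\in(0,1]$. Thus in two dimensions, with a finite penetration depth, there is no phase of zero linear resistivity, and in particular no vortex glass in the sense of transport.
\item Since $\ell\le1/I$, we also have $\sigma E\ge e^{-C_\delta/T}I^{1+(2\pi\rho+\delta)/T}$ in two dimensions, uniformly in $\lambda$. So a law $E\approx\exp(-cI^{-\mu})$ with $\mu>0$ is impossible, however weak the screening.
\item In three dimensions $\sigma E\ge I\exp(-C\log^2(1+\lambda)/(TI))$. This is the inequality $\mu\le1$ of \cite{ffh}.
\end{enumerate}
\end{remark}

Our second result concerns currents that circulate without being driven, such as those of a magnetized sample. Let $I=0$, and let $\nu_0$ be the Gibbs measure proportional to $e^{-F/T}$, on the state space defined in Section \ref{sec2}. We assume that the initial law $\nu^{in}$ has bounded free energy per site: for some $K\ge1$,
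\begin{equation}\label{data}
\abs{u}\le1\quad\nu^{in}\text{-almost surely},\qquad T\Ent(\nu^{in}\vert\nu_0)\le K\abs{\Lambda},
\end{equation}
where $\Ent$ is the relative entropy. Let $\Sigma_R$ be the set of the $R^{d-1}$ edges in the second direction that start from the sites $z$ with $z_2=0$ and $0\le z_i<R$ for $i\neq2$. We measure the supercurrent at scale $R$ by
\[
\mathcal{J}(R,t)=\frac1{\abs{\Lambda}}\sum_{z\in\Lambda}\EE\abs{\frac1{tR^{d-1}}\int_0^t\sum_{e\in z+\Sigma_R}j_e(s)\,ds}.
\]

\begin{thm}\label{decay}
Let $I=0$, assume \eqref{data}, and let $\delta>0$. For an integer $1\le R\le L$ set
\[
\Gamma=\begin{cases}(2\pi\rho+\delta)\log\min\{\lambda,R\}+C_\delta&\text{if }d=2,\\
C R\log(1+\min\{\lambda,R\})&\text{if }d=3,\end{cases}
\]
with large enough constants. Then for every pinning landscape and every applied field,
\[
\mathcal{J}(R,t)\le \frac{C\,\Gamma}{R^{d-1}}\qquad\text{for all }t\ge\sigma KR^{2(d-1)}e^{\Gamma/T}.
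\]
\end{thm}

In three dimensions we may take $R=\lfloor cT\log(t/\sigma K)/\log(1+\lambda)\rfloor$, as long as $1\le R\le L$. This gives
\[
\mathcal{J}(R,t)\le\frac{C\log^2(1+\lambda)}{T\log(t/\sigma K)} .
\]
So no landscape can make flux creep slower than logarithmic. In two dimensions, with $\lambda$ and $T$ fixed, the choice of $R$ proportional to $\sqrt t$ gives decay like $t^{-1/2}$.

Finally, the constant $2\pi$ in \eqref{main2} and the linear growth of the barrier in \eqref{main3} cannot be improved.

\begin{thm}\label{sharp}
Let $a\equiv1$, $b\equiv1$, $h_{ex}=0$, and define the activation energy
\[
\mathcal{U}=\liminf_{T\to0}\left(-T\log\limsup_{I\to0}\frac{\sigma E}I\right).
\]
If $d=2$ and $\lambda=L\log L$, then $\mathcal{U}=(2\pi+o(1))\log L$ as $L\to\infty$. If $d=3$ and $\lambda=1$, then $cL\le\mathcal{U}\le CL$.
\end{thm}

Let us say what is not proved here. Theorem \ref{sharp} concerns the regime in which the relevant length is $L$. We have no matching upper bound on $E$ when that length is $1/I$. For the infinite clean film, the exponent predicted in \cite{hn,ahns} is about half of ours at low temperature. Also, the mesh is kept fixed relative to $\xi$, and we do not study the continuum limit, which requires renormalization.

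\subsection{Method of the proof}

As in \cite{st}, we balance the work of the applied current against the dissipation. Here, however, there may be a positive density of vortices, and we make no attempt to locate them. Let $f$ be the stationary density and $U=F+I\ip{A}{\one}$ the tilted energy. The balance gives
\[
\int\abs{\partial_AU+T\partial_A\log f}^2f\le\sigma IE\abs{\Lambda}.
\]
If $E$ is small, then $f$ is therefore nearly proportional to $e^{-U/T}$ along any path on which $U$ does not climb too high. Such a path cannot lead from typical configurations to much lower values of $U$, because $f$ would then have mass larger than one.

We use the path that adds a vortex at $x$ and an antivortex at $y$ on a line transverse to the current. In three dimensions we add a rectangular loop instead. This is done by translating $A$ alone, so the path preserves both $u$ and the Lebesgue measure. In any configuration the change in $U$ is at most
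\[
\psi(y)-\psi(x)+\text{self-energy}.
\]
The self-energy is of order $\Gamma$ and is controlled by $\abs{u}$ alone. The potential $\psi$ contains the pinning, the field and all the other vortices. We know nothing about it except its mean slope, which is the Lorentz force.

The difficulty is that $\psi$ may have arbitrarily high barriers. We avoid them by creating the pair at a point chosen with weight essentially $e^{\psi/T}$. This weight exactly cancels the resistance $\int e^{\psi/T}$ of the path. A dyadic decomposition then bounds the mean drop of $\psi$ over a distance $R$ in terms of $\Gamma$ and the dissipation. In two dimensions the result is
\[
IR\le C\,\Gamma\left(1+T^{-2}R^2e^{\Gamma/T}\sigma IE\right).
\]
Taking $R$ to be a large multiple of $\Gamma/I$ yields a lower bound on $E/I$. Ohm's law depends on having exactly the diffusive factor $R^2$.

The plan is as follows. Section \ref{sec2} sets up the entropy balance. Section \ref{sec3} gives exponential bounds on $\abs{u}$, and Section \ref{sec4} estimates the energy of the added vortices. Section \ref{sec5} contains the main inequality. The three theorems are proved in Section \ref{sec6}.

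\section{Reformulating the equations}\label{sec2}

\subsection{The state space}

The integer-valued $1$-forms with zero curl form a lattice $\mathcal{Z}$ of full rank in $\ker\curl$. Both $F$ and \eqref{tdgl} are unchanged when an element of $2\pi\mathcal{Z}$ is added to $A$. We therefore regard $X=(u,A)$ as a point of the quotient $\MM$, which is the product of a Euclidean space and a flat torus. The sublevel sets of $F$ in $\MM$ are compact. The function
\[
U=F+I\ip{A}{\one}
\]
is multivalued on $\MM$. Its gradient is well defined, and so is $U(X+V)-U(X)$, where $X+V=(u,A+V)$ for a $1$-form $V$.

Let $M$ be the constant matrix that multiplies $u$ by $(\alpha+i\beta)^{-1}$ and $A$ by $\sigma^{-1}$. Its symmetric part $M_s$ multiplies $u$ by $\gamma=\alpha/(\alpha^2+\beta^2)$. The generator of \eqref{tdgl} is
\[
\LL=T\diverge(M_s\nabla\,\cdot\,)-M\nabla U\cdot\nabla ,
\]
and the density of the solution solves
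\begin{equation}\label{fp}
\partial_tf=\diverge(fMg),\qquad g=(g_u,g_A):=\nabla U+T\nabla\log f .
\end{equation}
For a smooth positive probability density $f$ we set
\[
\DD(f)=\frac1{\abs{\Lambda}}\int_\MM\norm{g_A}^2f .
\]

\begin{lem}\label{ergodic}
Solutions of \eqref{tdgl} are global. There is a unique invariant probability measure $\nu_I$ on $\MM$. It has a smooth positive density and moments of all orders, and $\nu_I\to\nu_0$ weakly as $I\to0$. The limit \eqref{Edef} exists almost surely, and
\begin{equation}\label{Eformula}
\sigma E\abs{\Lambda}=\int\ip{\partial_AU}{\one}\,d\nu_I .
\end{equation}
\end{lem}

\begin{proof}
In this proof the constants may depend on everything except $I$. Let $A^\perp$ be the component of $A$ orthogonal to $\ker\curl$, and let $H=1+C_*\norm{u}^2+\norm{A^\perp}^2$. We have $\norm{j}\le C\norm{u}^2$ and $\curl\one=0$. For large $C_*$, the quartic potential and the magnetic energy therefore give $\LL H\le C-cH$. Since $\abs{\nabla H}^2\le CH$, it follows that $\LL H^k\le C_k-c_kH^k$ for all $k\ge1$.

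The diffusion is elliptic with smooth coefficients, so the classical theory \cite[Chapters 3 and 4]{khas} gives global existence, the measure $\nu_I$ and the ergodic theorem. The moments of $\nu_I$ are bounded uniformly in $I$. Every limit as $I\to0$ is invariant for $I=0$, hence equals $\nu_0$. Finally, \eqref{Eformula} follows by integrating the second equation of \eqref{tdgl} in time.
\end{proof}

\subsection{Entropy production}

\begin{lem}\label{entropy}
The density $f$ of $\nu_I$ satisfies
\begin{equation}\label{balance}
\int\left(\gamma\norm{g_u}^2+\sigma^{-1}\norm{g_A}^2\right)f=IE\abs{\Lambda}.
\end{equation}
In particular $\DD(f)\le\sigma IE$ and $0\le\sigma E\le I$.
\end{lem}

\begin{proof}
Let $\Theta_k$ be the truncation to $[-k,k]$. Let $\zeta$ run through compactly supported cutoffs that tend to $1$, with first and second derivatives tending to $0$ uniformly.

We first test $\diverge(fM\nabla U+TM_s\nabla f)=0$ with $\zeta\Theta_k(\log f)$. We have $\Theta_k(\log f)\nabla f=\nabla\Psi_k(f)$ with $\abs{\Psi_k(f)}\le kf$. After one more integration by parts, the terms containing derivatives of $\zeta$ therefore tend to zero. Young's inequality bounds $\int_{\abs{\log f}<k}\abs{\nabla f}^2/f$ by a multiple of $\int\abs{\nabla U}^2f$ that is independent of $k$. Hence $g\in L^2(\nu_I)$.

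Next we test $\diverge(fMg)=0$ with $\zeta\Theta_k(F+T\log f)$, and let $\zeta\to1$ and then $k\to\infty$. This gives $\int fMg\cdot(g-I\one)=0$. By \eqref{Eformula}, $\int\ip{g_A}{\one}f=\sigma E\abs{\Lambda}$, and \eqref{balance} follows. The last identity and the Cauchy-Schwarz inequality also give $(\sigma E)^2\le\DD(f)\le\sigma IE$.
\end{proof}

\begin{lem}\label{entropy0}
Let $I=0$, assume \eqref{data}, and let $f_t$ be the density at time $t>0$. Then
\begin{equation}\label{relax}
\int_0^\infty\DD(f_t)\,dt\le\sigma K,\qquad\EE\norm{\int_0^t\partial_AF(X(s))\,ds}^2\le C\sigma Kt\abs{\Lambda}.
\end{equation}
\end{lem}

\begin{proof}
The first bound follows from the usual entropy dissipation inequality for \eqref{fp},
\[
T\Ent(f_t\vert\nu_0)+\int_0^t\!\!\int f_s\,M_sg\cdot g\le T\Ent(\nu^{in}\vert\nu_0),
\]
in which $M_s$ is the symmetric part of $M$. Indeed, $\LL$ is associated with a sectorial form on $L^2(\nu_0)$, and the inequality is obtained by differentiation when $d\nu^{in}/d\nu_0$ is bounded above and away from zero. The general case follows by truncation and lower semicontinuity.

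For the second bound we use the forward-backward decomposition of Lyons and Zheng \cite{lz}. Let $Y=\int_0^t\partial_AF$, and start the process from $\nu_0$. The time-reversed process solves \eqref{tdgl} with $\beta$ replaced by $-\beta$. Adding the two equations for $A$, we find $Y=\sqrt{\sigma T/2}\,(W_t+\hat W_t)$, where $W$ and $\hat W$ are standard Brownian motions in dimension $d\abs{\Lambda}$. By the Cauchy-Schwarz inequality,
\[
\EE_{\nu_0}\exp\frac{\norm{Y}^2}{8\sigma Tt}\le\EE\exp\frac{\norm{W_t}^2}{4t}=2^{d\abs{\Lambda}/2}.
\]
The relative entropy of the path measures started from $\nu^{in}$ and from $\nu_0$ is $\Ent(\nu^{in}\vert\nu_0)$. The entropy inequality then gives $\EE\norm{Y}^2\le8\sigma t(K+dT)\abs{\Lambda}$.
\end{proof}

\section{A priori estimates}\label{sec3}

We call a density \emph{admissible} if it is the density of $\nu_I$, or the density at a time $t>0$ of a solution with $\abs{u(0)}\le1$. Such densities are smooth and positive. In this section and the next, $\EE$ is the expectation under an admissible density.

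Because of the noise and the Schr\"odinger term, there is no maximum principle for $\abs{u}$. We replace it by exponential moments. For $\theta>0$ let
\[
\Phi_\theta(Y)=\frac T\theta\log\EE\,e^{\theta Y/T}.
\]
This is nondecreasing in $\theta$, and $\Phi_\theta(cY)=c\,\Phi_{c\theta}(Y)$ for $c>0$. Moreover
\begin{equation}\label{rules}
\Phi_\theta(Y+Y')\le\Phi_{2\theta}(Y)+\Phi_{2\theta}(Y'),\qquad
\Phi_\theta\Big(\max_{i\le n}Y_i\Big)\le\max_{i\le n}\Phi_\theta(Y_i)+\frac T\theta\log n .
\end{equation}
For a $1$-form $\varphi$, with $\nabla\varphi$ the discrete gradient of its components, we put
\[
Q(\varphi)=\frac14\sum_e\left(\abs{u_z}^2+\abs{u_{z'}}^2\right)\varphi_e^2,\qquad[\varphi]=\norm{\nabla\varphi}^2+\norm{\varphi}_4^4+\norm{\varphi}_6^6 .
\]

\begin{lem}\label{modulus}
For every $\theta>0$ and every deterministic $1$-form $\varphi$,
\[
\Phi_\theta(Q(\varphi))\le\frac\rho2\norm{\varphi}^2+C_\theta[\varphi].
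\]
\end{lem}

\begin{proof}
Let $\kappa>0$ be a function on the sites and $Y=\sum_z\kappa_z^2\abs{u_z}^2$. On an edge write $v=u_z$ and $v'=e^{-iA_e}u_{z'}$. The edge contributes
\[
-2a_e\left(\kappa_{z'}^2v'-\kappa_z^2v,\ (\alpha+i\beta)^{-1}(v'-v)\right)
\]
to $\LL Y$. We have $\kappa_{z'}^2v'-\kappa_z^2v=s_+(v'-v)+s_-(v'+v)$, where $s_\pm=(\kappa_{z'}^2\pm\kappa_z^2)/2$, and $s_-^2\le s_+(\kappa_{z'}-\kappa_z)^2$. By Young's inequality the contribution is at most
\[
\gamma(1+\beta^2/\alpha^2)(\kappa_{z'}-\kappa_z)^2(\abs{u_z}^2+\abs{u_{z'}}^2).
\]
Using $b\le1$, we obtain
\[
\LL e^{Y/T}\le\frac{2\gamma}{T\xi^2}\,e^{Y/T}\sum_z\kappa_z^2\left((1+\eta_z-\abs{u_z}^2)\abs{u_z}^2+2\xi^2T\right),
\]
where
\[
\eta_z=C\kappa_z^2+C\kappa_z^{-2}\sum_{z'\sim z}(\kappa_{z'}-\kappa_z)^2 .
\]
Since $(1+\eta-s)s\le(1+\eta/2)^2-s$, the sum over $z$ is at most $Y_*-Y$, with $Y_*=\sum_z\kappa_z^2(\rho+\eta_z+\eta_z^2/4)$. By convexity of the exponential,
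\[
\LL e^{Y/T}\le2\gamma\xi^{-2}\left(e^{Y_*/T}-e^{Y/T}\right).
\]
If $\abs{u(0)}\le1$ then $Y(0)\le Y_*$. It\^o's formula, localization and Fatou's lemma give $\EE e^{Y/T}\le e^{Y_*/T}$ at all times. Letting $t\to\infty$ gives the same bound under $\nu_I$.

It remains to choose $\kappa$, and we may assume $\varphi\neq0$. Let $k_z=(\frac\theta4\sum_{e\ni z}\varphi_e^2)^{1/2}$, so that $\theta Q(\varphi)=\sum k_z^2\abs{u_z}^2$ and $\norm{k}^2=\theta\norm{\varphi}^2/2$. With $\dist$ the graph distance, set
\[
h_z=\sum_ye^{-\dist(z,y)}\max_{y'\sim y}\abs{k_{y'}-k_y},\qquad\kappa=\sqrt{k^2+h^2}.
\]
Then $\kappa>0$, and $\abs{\kappa_{z'}-\kappa_z}\le3h_z\le3\kappa_z$ for neighbors. Hence
\[
Y_*\le\rho\norm{k}^2+C\sum_z(h_z^2+\kappa_z^4+\kappa_z^6).
\]
Also $\norm{h}\le C_\theta\norm{\nabla\varphi}$ and $\norm{\kappa}_s\le C_\theta\norm{\varphi}_s$ for $s=4,6$. Since $\theta Q(\varphi)\le Y$, the lemma follows.
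\end{proof}

\section{Energy analysis}\label{sec4}

\subsection{Adding vortices}

Let $G=(-\Delta+\lambda^{-2})^{-1}$, where the lattice Laplacian acts on each component, and let
\[
P=\curl^*G\curl .
\]
The Laplacian commutes with $\curl$, and we have $\curl^*\curl\le-\Delta$ and $\curl\curl^*\curl=-\Delta\curl$. Therefore
\begin{equation}\label{Pfacts}
0\le P\le1,\qquad P\one=0,\qquad\curl(1-P)=\lambda^{-2}G\curl .
\end{equation}

Fix an integer $R\ge1$, which may exceed $L$, and set
\[
\ell_R=\min\{\lambda,L,R\},\qquad w=\begin{cases}1&\text{if }d=2,\\\min\{R,L\}&\text{if }d=3.\end{cases}
\]
For $k\in\ZZ$ let $\chi_k$ be the indicator function of the $w$ edges in the second direction that start from $(k,0)$ if $d=2$, and from $(k,0,l)$ with $0\le l<w$ if $d=3$. For $0\le s\le R$ define
\[
m(s)=\int_0^s\chi_{\lfloor r\rfloor}\,dr,\qquad V(s)=-2\pi(1-P)m(s).
\]
Adding $V(y)-V(x)$ to $A$ creates a pair of London vortices at $x$ and $y$, or a rectangular vortex loop. We also define
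\begin{equation}\label{Jdef}
J=j+(1-P)\partial_AF,\qquad\psi(s)=-2\pi\ip{J+I\one}{m(s)} .
\end{equation}
Since $j+\partial_AF=\lambda^2\curl^*(\curl A-h_{ex})$, every configuration satisfies
\begin{equation}\label{Jmean}
\ip{J}{\one}=0 .
\end{equation}

\subsection{The barrier}

\begin{prop}\label{barrier}
Let $\delta>0$ and, with large enough constants,
\[
\Gamma_R=\begin{cases}(2\pi\rho+\delta)\log\ell_R+C_\delta&\text{if }d=2,\\ Cw\log(1+\ell_R)&\text{if }d=3.\end{cases}
\]
There are functions $q(s)\ge0$ of $u$ alone such that, for all $X\in\MM$ and $x,y\in[0,R]$,
\begin{equation}\label{H1}
U(X+V(y)-V(x))-U(X)\le\psi(y)-\psi(x)+q(x)+q(y),
\end{equation}
and such that, for every admissible density and every $s\in[0,R]$,
\begin{equation}\label{H2}
\EE\,e^{8q(s)/T}\le e^{4\Gamma_R/T}.
\end{equation}
The same holds for every lattice translate of $m$.
\end{prop}

\begin{proof}
\emph{Step 1: expansion of the energy.} Write $m=m(y)-m(x)$ and $V=V(y)-V(x)$. Then $V=2\pi Pm$ modulo $2\pi$, except on the supports of $\chi_{\lfloor x\rfloor}$ and $\chi_{\lfloor y\rfloor}$.

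As a function of $A_e$, the kinetic energy of an edge is $2\pi$-periodic. Its second derivative is at most $\abs{u_z}\abs{u_{z'}}$, and its oscillation is at most $2\abs{u_z}\abs{u_{z'}}$. So the kinetic energy increases by at most
\[
-\ip{j}{2\pi Pm}+Q(2\pi Pm)+4Q(\chi_{\lfloor x\rfloor})+4Q(\chi_{\lfloor y\rfloor}).
\]
The rest of $U$ is quadratic in $A$. Since $2\pi Pm=V+2\pi m$, the linear terms add up to $\ip{\partial_AU}{V}-2\pi\ip{j}{m}=\psi(y)-\psi(x)$. By \eqref{Pfacts} we conclude that
\[
U(X+V)-U(X)\le\psi(y)-\psi(x)+N(\curl m)+4Q(\chi_{\lfloor x\rfloor})+4Q(\chi_{\lfloor y\rfloor}),
\]
where
\[
N(\omega)=Q(2\pi\curl^*G\omega)+2\pi^2\lambda^{-2}\norm{G\omega}^2 .
\]
If $\omega$ is a curl, then $\norm{\curl^*G\omega}^2+\lambda^{-2}\norm{G\omega}^2=\ip{\omega}{G\omega}$. In two dimensions this holds for every $\omega$. In these cases Lemma \ref{modulus} gives
\begin{equation}\label{Nbound}
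\Phi_\theta(N(\omega))\le2\pi^2\rho\ip{\omega}{G\omega}+C_\theta[\curl^*G\omega].
\end{equation}

\emph{Step 2: reduction to integer positions.} Let $\omega_{kl}=\curl(m(l)-m(k))$ for integers $k,l\in[0,R]$. It is enough to find functions $q_0(k)\ge0$ of $u$ with
\begin{equation}\label{q0}
N(\omega_{kl})\le q_0(k)+q_0(l),\qquad\Phi_{16}(q_0(k))\le\Gamma_R/2 .
\end{equation}
Indeed, $N$ is convex, and $\curl m$ is a convex combination of the $\omega_{kl}$ with $k\in\{\lfloor x\rfloor,\lceil x\rceil\}$ and $l\in\{\lfloor y\rfloor,\lceil y\rceil\}$. Thus \eqref{H1} holds with
\[
q(s)=\max\{q_0(\lfloor s\rfloor),q_0(\lceil s\rceil)\}+4Q(\chi_{\lfloor s\rfloor}).
\]
By \eqref{rules} and Lemma \ref{modulus}, $\Phi_8(q(s))\le\Gamma_R/2+Cw$. This is \eqref{H2} after enlarging the constants.

We will use Fourier series, with $p\in\frac{2\pi}L\ZZ^d\cap(-\pi,\pi]^d$. The symbol of $-\Delta$ is $\epsilon(p)=\abs{p}^2+O(\abs{p}^4)$, and $\epsilon(p)\ge c\abs{p}^2$. The symbol of $\curl^*G$ vanishes at $0$ and is bounded by $C/\abs{p}$. In two dimensions, comparison with integrals gives, for $1\le r\le L$ and $0<s<2$,
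\begin{equation}\label{sums}
\begin{gathered}
\frac1{L^2}\sum_p\frac1{\epsilon(p)+r^{-2}}\le\frac{\log r}{2\pi}+C,\qquad
\frac1{L^2}\sum_p\frac{r^{-2}}{(\epsilon(p)+r^{-2})^2}\le C,\\
\frac1{L^2}\sum_{p\ne0}\abs{p}^{-s}\le C_s .
\end{gathered}
\end{equation}

\emph{Step 3: $d=2$.} Here $\omega_{kl}=\delta_k-\delta_l$, where $\delta_k$ is the indicator function of the plaquette with lower left corner $(k-1,0)$. Let $\varphi_k=2\pi\curl^*G\delta_k$. By Parseval's identity, the Hausdorff-Young inequality and \eqref{sums}, we have $[\varphi_k]\le C$ and $[\varphi_k-\varphi_l]\le C$. We claim that
\begin{equation}\label{pair}
\ip{\omega_{kl}}{G\omega_{kl}}\le\frac1\pi\log\ell_R+C .
\end{equation}
If $\ell_R=\lambda$, this follows from \eqref{sums}, since the kernel of $G$ is nonnegative. Otherwise the two plaquettes are within distance $r=\ell_R$ on the torus, so $\abs{\hat\omega_{kl}(p)}^2\le C\epsilon(p)/(\epsilon(p)+r^{-2})$. For $p\ne0$ we then use
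\[
\frac1{\epsilon+\lambda^{-2}}\le\frac1{\epsilon+r^{-2}}+\frac{r^{-2}}{\epsilon(\epsilon+r^{-2})}.
\]
The first term is treated as before, and the second contributes at most $C$ by \eqref{sums}. This proves \eqref{pair}.

Call $k$ and $l$ \emph{near} if their distance modulo $L$ is at most $8\ell_R$. Let $q_1(k)=\frac12\max N(\omega_{kl})$, where $l\in[0,R]$ is near $k$. The maximum involves at most $17\ell_R$ distinct terms. By \eqref{rules}, \eqref{Nbound} and \eqref{pair}, for every $\theta\ge16$,
\[
\Phi_{16}(q_1(k))\le\pi\rho\log\ell_R+\frac T\theta\log(17\ell_R)+C_\theta .
\]
We fix $\theta$ so that $T_0/\theta\le\delta/2$. If all pairs are near, we take $q_0=q_1$.

Otherwise $\ell_R=\lambda\le L$. Then $v=G\delta_k$ satisfies $\lambda^{-2}\norm{v}^2\le C$, by \eqref{sums}. Let $\zeta$ be the minimum of $1$ and the distance to the plaquette of $\delta_k$ divided by $\lambda$. Testing $(-\Delta+\lambda^{-2})v=\delta_k$ with $\zeta^2v$ gives
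\[
\norm{\nabla(\zeta v)}^2\le C\lambda^{-2}\norm{v}^2\le C .
\]
Write $\varphi_k=\varphi_k^{in}+\varphi_k^{out}$, where $\varphi_k^{in}$ is the restriction of $\varphi_k$ to the edges of the plaquettes on which $\zeta<1$. We have shown that $\norm{\varphi_k^{out}}\le C$, and hence $[\varphi_k^{out}]\le C$.

If $k$ and $l$ are not near, then $\varphi_k^{in}$ and $\varphi_l^{in}$ have disjoint supports. For any $\delta'>0$ it follows that $N(\omega_{kl})\le q_2(k)+q_2(l)$, with
\[
q_2(k)=(1+\delta')Q(\varphi_k)+C_{\delta'}Q(\varphi_k^{out})+C .
\]
By \eqref{rules}, \eqref{Nbound}, \eqref{sums} and Lemma \ref{modulus}, $\Phi_{16}(q_2(k))\le(1+\delta')\pi\rho\log\lambda+C_{\delta'}$. For small $\delta'$, the function $q_0=\max\{q_1,q_2\}$ satisfies \eqref{q0}.

\emph{Step 4: $d=3$.} Each $\omega_{kl}$ has mean zero and is a signed sum of at most four indicator functions of straight rows of at most $w$ parallel plaquettes. These are the sides of the rectangle; when $w=L$ the two sides in the first direction cancel. There are at most $(w+1)^2$ distinct forms $\omega_{kl}$.

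Let $\omega$ be one such row, in direction $i$, and let $p_\perp$ denote the other two components of $p$. Then $\abs{\hat\omega(p)}\le\min\{w,\pi/\abs{p_i}\}$. We separate $\abs{p}\le1/w$ from $\abs{p}>1/w$. In the second region $\abs{p}^2+\lambda^{-2}\ge c(\abs{p_\perp}^2+\ell_R^{-2})$. By \eqref{sums},
\[
\frac1{L^3}\sum_{p\ne0}\frac{\abs{\hat\omega(p)}^2}{\epsilon(p)+\lambda^{-2}}\le Cw+Cw\log(1+\ell_R).
\]
Parseval's identity gives $\norm{\nabla\curl^*G\omega}^2\le Cw$. For $s\in\{4,6\}$ and $s'=s/(s-1)$, summing first over $p_\perp$ gives
\[
\frac1{L^3}\sum_{p\ne0}\abs{\hat\omega(p)}^{s'}\abs{p}^{-s'}\le Cw^{s'-1}.
\]
Hence $\norm{\curl^*G\omega}_s^s\le Cw$ by the Hausdorff-Young inequality. Now \eqref{Nbound} and \eqref{rules} show that $q_0=\frac12\max_{k,l}N(\omega_{kl})$ satisfies \eqref{q0}.

No step used the position of $m$ on the lattice, so the proof applies to its translates.
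\end{proof}

\section{From barriers to dissipation}\label{sec5}

\subsection{A moving vortex lemma}

The next lemma is the core of the argument. It assumes no bound on the size of $\psi$.

\begin{lem}\label{moving}
Let $f$ be a smooth positive probability density on $\MM$, with expectation $\EE$. Let $V(s)$, $0\le s\le R$, be a continuous, piecewise affine path of $1$-forms. Let $\psi(s)$ be a measurable function of $X$, continuous in $s$, and let $q(s)\ge0$ be a measurable function of $(u,s)$. Suppose that \eqref{H1} and \eqref{H2} hold, with $\Gamma$ in place of $\Gamma_R$. Then, with a universal constant $C$,
\[
\EE\,(\psi(0)-\psi(R))_+\le C(\Gamma+T)\left(1+\frac{Re^{\Gamma/T}}{T^2}\int_0^R\EE\ip{g_A}{V'(s)}^2\,ds\right).
\]
\end{lem}

\begin{proof}
Dividing $U,g,\psi,q,\Gamma$ by $T$, we may assume $T=1$. Let $D(s)=\EE\ip{g_A}{V'(s)}^2$.

\emph{Step 1: one interval.} Let $S=[x_0,x_1]\subset[0,R]$, and let $\psi_S$ be the mean of $\psi$ over $S$. For $X\in\MM$ and $x,s\in S$, put $X_{x,s}=X+V(s)-V(x)$ and $U_{x,s}=U(X_{x,s})-U(X)$. By the definition of $g$,
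\[
\frac d{ds}\left(\sqrt{f(X_{x,s})}\,e^{U_{x,s}/2}\right)=\frac12\sqrt{f(X_{x,s})}\,e^{U_{x,s}/2}\ip{g_A(X_{x,s})}{V'(s)} .
\]
We integrate from $x$ to $x_1$, square, and use the Cauchy-Schwarz inequality. This gives
\begin{equation}\label{path}
f(X)\le2f(X_{x,x_1})e^{U_{x,x_1}}+\frac12\int_Se^{U_{x,s}}\,ds\int_S\left(f\ip{g_A}{V'(s)}^2\right)(X_{x,s})\,ds .
\end{equation}
Let $Z=\int_Se^{\psi+q}$, with $\psi$ and $q$ evaluated at $X$. By \eqref{H1},
\[
e^{U_{x,s}}\le e^{q(x)-\psi(x)}e^{\psi(s)+q(s)} .
\]
We average \eqref{path} over $x\in S$ with the probability density $e^{\psi(x)+q(x)}/Z$. The potential cancels from the last term, and we are left with
\begin{equation}\label{averaged}
f(X)\le\int_Se^{2q(x)}\left[\frac{2e^{\psi(x_1)+q(x_1)}}Zf(X_{x,x_1})+\frac12\int_S\left(f\ip{g_A}{V'(s)}^2\right)(X_{x,s})\,ds\right]dx .
\end{equation}

For $B\ge1$ let $\mathcal{G}$ be the event that $\int_Se^{2q}\le B\abs{S}$ and $e^{2q(x_1)}\le B$. It depends only on $u$. By \eqref{H2} and the inequalities of Jensen and Markov, $\PP(\mathcal{G}^c)\le2B^{-4}e^{4\Gamma}$.

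Jensen's inequality also gives $Z\ge\abs{S}e^{\psi_S}$. So on $\mathcal{G}\cap\{\psi_S-\psi(x_1)\ge v\}$ the coefficient of $f(X_{x,x_1})$ in the bracket is at most $2Be^{-v}/\abs{S}$. We insert this bound, integrate \eqref{averaged} over that event with respect to the Lebesgue measure, and enlarge the domain on the right to $\mathcal{G}$. For fixed $x$ and $s$, the map $X\mapsto X_{x,s}$ preserves the Lebesgue measure, the event $\mathcal{G}$ and the function $q$. Changing variables and then integrating in $x$, we obtain
\[
\PP\left(\psi_S-\psi(x_1)\ge v\right)\le2B^{-4}e^{4\Gamma}+2B^2e^{-v}+\frac12B\abs{S}\int_SD .
\]

The hypotheses are preserved when $(V,\psi,q)(s)$ is replaced by $(-V,-\psi,q)(R-s)$. Hence the same bound holds for $\PP(\psi(x_0)-\psi_S\ge v)$. Adding the two bounds gives
\begin{equation}\label{tail}
\PP\left(\psi(x_0)-\psi(x_1)\ge2v\right)\le4B^{-4}e^{4\Gamma}+4B^2e^{-v}+B\abs{S}\int_SD .
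\end{equation}

\emph{Step 2: all scales.} Set $B_n=2^{n/2}e^\Gamma$ and $v_n=2\Gamma+3n\log2$. Call a dyadic subinterval $[x_0,x_1]$ of $[0,R]$, of length $2^{-n}R$, \emph{steep} if $\psi(x_0)-\psi(x_1)\ge2v_n$. Let $N_n$ be the number of steep intervals of that length. Summing \eqref{tail} over the $2^n$ intervals gives
\[
\EE N_n\le8\cdot2^{-n}+2^{-n/2}Re^\Gamma\int_0^RD .
\]

Starting from $[0,R]$, bisect every steep interval that appears. The procedure stops, because $\psi$ is bounded in $s$ and $v_n\to\infty$. It produces a partition of $[0,R]$ into intervals that are not steep. For $n\ge1$, at most $2N_{n-1}$ of them have length $2^{-n}R$. Therefore
\[
(\psi(0)-\psi(R))_+\le2v_0+4\sum_{n\ge1}v_nN_{n-1}.
\]
Taking expectations completes the proof.
\end{proof}

\subsection{The main inequality}

We may assume that $\Gamma_R\ge\max\{1,T_0\}$. Let $\tau_z$ denote translation by $z\in\Lambda$.

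\begin{prop}\label{key}
There is a universal constant $C_0$ such that, for every admissible density $f$ and every integer $R\ge1$,
\[
\frac1{\abs{\Lambda}}\sum_z\EE\left(\ip{J}{\tau_zm(R)}+IRw\right)_+\le C_0\Gamma_R\left(1+\frac{R^2w^2}{T^2}e^{\Gamma_R/T}\DD(f)\right).
\]
Moreover $\sum_z\ip{J}{\tau_zm(R)}=0$ in every configuration.
\end{prop}

\begin{proof}
By Proposition \ref{barrier}, Lemma \ref{moving} applies to each translate of the path $V$. We average over the translates. By \eqref{Pfacts},
\[
\sum_z\ip{g_A}{\tau_zV'(s)}^2=4\pi^2\sum_z\ip{(1-P)g_A}{\tau_z\chi_{\lfloor s\rfloor}}^2\le4\pi^2w^2\norm{g_A}^2,
\]
and the inequality follows. The last assertion follows from \eqref{Jmean}, since $\sum_z\tau_zm(R)=Rw\one$.
\end{proof}

\section{Dynamics}\label{sec6}

\subsection{The stationary electric field}

\begin{proof}[Proof of Theorem \ref{main}]
The upper bound is part of Lemma \ref{entropy}. That lemma and Proposition \ref{key} give, for every integer $R\ge1$,
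\[
IRw\le C_0\Gamma_R\left(1+\frac{(IRw)^2}{T^2}e^{\Gamma_R/T}\,\frac{\sigma E}I\right).
\]
If $IRw\ge2C_0\Gamma_R$, the last term in the parentheses is at least $1$. Since $T^2\ge e^{-2/T}$, we then have
\begin{equation}\label{final}
\frac{\sigma E}I\ge\exp\left(-\frac{\Gamma_R+2+2T_0\log(IRw)}T\right).
\end{equation}

Take $R=\lceil C_1\log(1+\ell)/I\rceil$ with $C_1\ge2$. Then $1\le IR\le2C_1\log(1+\ell)$ and $\ell_R\le IR\,\ell$. In both dimensions it follows that
\[
\Gamma_R\le C_\delta w\left(\log(1+\ell)+\log C_1\right),
\]
where we take $\delta=1$ if $d=3$. The condition $IRw\ge2C_0\Gamma_R$ therefore holds once $C_1$ is fixed large enough.

If $d=2$, the numerator in \eqref{final} is at most $(2\pi\rho+2\delta)\log\ell+C_\delta$, which gives \eqref{main2}. If $d=3$, it is at most $Cw\log(1+\ell)$, and $w\le C\min\{L,\log(1+\ell)/I\}$. This gives \eqref{main3}.
\end{proof}

\subsection{Decay of persistent currents}

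\begin{proof}[Proof of Theorem \ref{decay}]
Since $R\le L$, we have $Rw=R^{d-1}$, and $m(R)$ is the indicator function of $\Sigma_R$. The numbers $\ip{J}{\tau_zm(R)}$ have zero sum, so the sum of their absolute values is twice the sum of their positive parts. We apply Proposition \ref{key} to each $f_s$, average over $s\in(0,t)$, and use the first bound in \eqref{relax}. This gives
\[
\frac1{\abs{\Lambda}}\sum_z\frac1t\int_0^t\EE\abs{\ip{J}{\tau_zm(R)}}ds\le2C_0\Gamma_R\left(1+R^{2(d-1)}e^{(\Gamma_R+2)/T}\frac{\sigma K}t\right).
\]
By \eqref{Jdef}, $j=J-(1-P)\partial_AF$. By the Cauchy-Schwarz inequality and the second bound in \eqref{relax}, the last term contributes at most $C(\sigma K/t)^{1/2}$ to $\mathcal{J}(R,t)$. If $\Gamma\ge\Gamma_R+2$ and $t\ge\sigma KR^{2(d-1)}e^{\Gamma/T}$, both contributions are at most $C\Gamma R^{1-d}$.
\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Theorem \ref{sharp}]
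The upper bounds on $\mathcal{U}$ follow from Theorem \ref{main}. For the lower bounds, suppose that there is a function $\Xi\in C_c^\infty(\MM)$, independent of $T$ and $I$, with
\begin{equation}\label{exact}
\nabla\Xi=(0,\one)\quad\text{on }\{F\le U_0\}.
\end{equation}
By stationarity $\int fMg\cdot\nabla\Xi=0$, so $E\abs{\Lambda}=\int fMg\cdot((0,\one)-\nabla\Xi)$. The Cauchy-Schwarz inequality and \eqref{balance} give $E\le C'I\,\nu_I(F\ge U_0)$, with $C'$ independent of $T$ and $I$. We let $I\to0$ using Lemma \ref{ergodic}, and then $T\to0$. Since $\min F=0$, Laplace's method gives $\mathcal{U}\ge U_0$. It remains to construct $\Xi$.

\emph{The case $d=3$.} Call a plane $\{z_1=k\}$ or $\{z_3=k\}$ \emph{good} if its sites, edges and plaquettes carry energy less than a small constant $c_0$. On a good plane $u\ne0$ and $\abs{\curl A}<1$, and the phases $\phi_e=\arg(\bar u_ze^{-iA_e}u_{z'})$ lie in $(-1,1)$. The circulation of $\phi+A$ around a plaquette of the plane lies in $2\pi\ZZ\cap(-5,5)$, so it vanishes. Hence $\phi+A$ has the same circulation $2\pi n$ along all closed lines of the plane in the second direction.

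If $F<c_0L$, each of the two families contains a good plane, and planes of different families share such a line. So the integer $n$ is well defined and locally constant. The function $\ip{A}{\one}-2\pi L^2n$ is invariant under $2\pi\mathcal{Z}$. Multiplying it by a cutoff function of $F$ gives \eqref{exact} with $U_0=c_0L/2$.

\emph{The case $d=2$.} Fix $\delta\in(0,1)$ and let $U_0=(2\pi-\delta)\log L$. The quantity $\mathcal{W}=L^{-1}\ip{j+A}{\one}$ is well defined on $\MM$ modulo $2\pi$, and is gauge invariant modulo $2\pi$. We claim that, for large $L$,
\begin{equation}\label{sector}
\dist(\mathcal{W},2\pi\ZZ)<1\quad\text{on }\{F\le U_0\}.
\end{equation}
Given this, let $\varsigma$ be smooth and $2\pi$-periodic, with $\varsigma'=1$ on $[-1,1]$. Then $L\varsigma(\mathcal{W})-\ip{j}{\one}$, multiplied by a cutoff function of $F$, satisfies \eqref{exact}.

To prove \eqref{sector}, take any sequence of configurations with $F\le U_0$ and $L\to\infty$. After a gauge transformation, $A$ is divergence free and its mean is $O(1/L)$. Then $\norm{A}\le C+CL\norm{\curl A}\le C$. The bound on $F$ gives $\abs{u}^2\le C\sqrt{\log L}$. It follows that
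\[
\frac12\norm{\nabla u}^2\le(2\pi-\delta+o(1))\log L,\qquad\mathcal{W}=\frac1L\sum_e(\one)_e\,(iu_z,u_{z'})+o(1).
\]
For the second relation we used $j_e=(iu_z,u_{z'})\cos A_e-(u_z,u_{z'})\sin A_e$, together with the bound $C\log L$ on the $\ell^2$ norm of $1-(u_z,u_{z'})$.

Split each plaquette into two triangles, and let $v$ be the piecewise affine interpolation of $u$, rescaled to the unit torus. Then $\int\abs{\nabla v}^2=\norm{\nabla u}^2$ and $\int(1-\abs{v}^2)^2\le CL^{-2}\log L$. With $\varepsilon=L^{-1}\log L$ we obtain
\[
\int\frac12\abs{\nabla v}^2+\frac{(1-\abs{v}^2)^2}{4\varepsilon^2}\le(2\pi-\delta+o(1))\abs{\log\varepsilon},\qquad\mathcal{W}=\int(iv,\partial_2v)+o(1).
\]

We now use the theorem of Jerrard and Soner \cite{js}, which is local and so applies on the torus. It states that, under an energy bound $(\kappa+o(1))\abs{\log\varepsilon}$, the Jacobians $\det\nabla v$ are precompact in the dual of $C^{0,1}$, and each limit has the form $\pi\sum d_i\delta_{x_i}$ with $d_i\in\ZZ$ and $\pi\sum\abs{d_i}\le\kappa$. Here $\kappa<2\pi$ and $\sum d_i=0$, so the Jacobians tend to zero.

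The function $y(x_1)=\int_0^1(iv,\partial_2v)\,dx_2$ satisfies $y'=2\int_0^1\det\nabla v\,dx_2$. Hence $y-\mathcal{W}\to0$ in $L^1(0,1)$. For a set of $x_1$ of measure at least $1/2$, the energy on the vertical circle through $x_1$ is $O(\log L)$. On these circles $\abs{v}\to1$ uniformly, and $y(x_1)$ is within $C\varepsilon\log L$ of $2\pi$ times the degree of $v$. This proves \eqref{sector}.
\end{proof}

\end{document}
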